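# Distance statistics in planar maps with several boundaries and arbitrary face degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study planar maps with an arbitrary weight for each face degree, and obtain closed formulas for their generating functions when two or three boundaries or marked vertices lie at prescribed mutual distances. These formulas come from one fact: polygons with geodesic sides are counted by integrals of products of orthogonal polynomials. We also compute the boundary-boundary correlator for a self-avoiding boundary. For any number of rooted boundaries, or of at least three marked vertices, with all mutual distances prescribed, we show that the generating function is a rational function of the disk generating functions, given by a finite recursion. Applications include the three-point functions of triangulations and of a family of maps with large faces, and the law of the distance between the two boundaries of the Brownian annulus.

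## 1. Introduction

Planar maps are the basic discrete model of random surfaces. Their enumeration by size is classical, but exact results on their distances are much scarcer. The first was the two-point function, predicted in the continuum by Ambjørn and Watabiki [1] and computed at the discrete level by Bouttier, Di Francesco and Guitter [2,3].

Bouttier and Guitter [4] then treated quadrangulations with one boundary. They found the *bulk-boundary correlator*, which records the distance from a vertex to the boundary, and the *boundary-boundary correlator*, which records the distance between two boundary vertices. They left open the second correlator for a self-avoiding boundary, and asked for extensions to other face degrees and to several boundaries.

Their later work on continued fractions [5] handles all face degrees, provided distances are measured from a single vertex. Three mutual distances have been controlled for quadrangulations [6], for general and bipartite maps counted by edges and faces [7], and for cubic maps with random edge lengths [8]. These solutions all rest on a bijection for quadrangulations and do not allow arbitrary face weights. Bipartite maps with three boundaries are counted bijectively in [9], without recording the distances between the boundaries. In the continuum, Le Gall and Metz-Donnadieu [10] computed the mean distance between the two boundaries of the Brownian annulus, and left open an explicit formula for its law.

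In this paper we give closed formulas, for arbitrary face weights, in four situations:

- any non-crossing family of distances between points of one boundary;
- two boundaries or vertices at a given distance;
- three boundaries or vertices at given pairwise distances;
- two points on a self-avoiding boundary.

We then remove the restrictions on crossings and on the number of boundaries, at the price of replacing the closed formula by a finite recursion.

Several ingredients are borrowed. Cutting along leftmost geodesics is the slice method of [4,5]. Closely related diangles and triangles with geodesic sides appear in [9]. Our divisions by the generating function of diangles are modelled on heaps of pieces [11]. The idea of encoding a boundary arc by a factor in the orthogonality measure was suggested by the treatment of end-of-the-world branes in [12].

The plan is the following. Section 2 states the results. Section 3 counts polygons, and Section 4 glues them into maps with two or three boundaries. Section 5 treats any number of boundaries, and Section 6 self-avoiding ones. Section 7 derives the explicit examples and their scaling limits. Section 8 lists what remains open.

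## 2. Main results

### 2.1. Definitions

Maps are planar and connected, and may have loops and multiple edges. A *boundary* is a distinguished face, whose *length* is its degree. Its contour need not be simple. Every other face of degree $k$ has weight $g_k$, and generating functions are formal power series.

A *disk* is a map with one boundary, drawn as the outer face and rooted at a corner. Let $F_n$ count disks with boundary length $n$, with $F_0=1$. These series are known explicitly [5]. Define linear forms on polynomials in $\lambda$ by

$$\langle\lambda^n\rangle=F_n,\qquad \langle\varphi\rangle_{ij}=\Big\langle\frac{\varphi(\lambda)}{(1-z_i\lambda)(1-z_j\lambda)}\Big\rangle .$$

Let $P^{ij}_n$ be the monic orthogonal polynomials of $\langle\cdot\rangle_{ij}$, and set

$$h^{ij}_n=\big\langle (P^{ij}_n)^2\big\rangle_{ij},\qquad \lambda^n=\sum_a c^{ij}_{n,a}P^{ij}_a .$$

These polynomials exist, and $h_n^{ij}$ has constant term $1$. Indeed, at $g=z=0$ the moments are those of the semicircle law, whose Hankel determinants equal $1$.

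We drop the superscripts when $z_i=z_j=0$, and write

$$\lambda P_n=P_{n+1}+S_nP_n+R_nP_{n-1},\qquad W_d(z)=\frac1{1-S_dz-R_{d+1}z^2W_{d+1}(z)} .\tag{2.1}$$

Thus $h_n=R_1\cdots R_n$ and $W_0(z)=\sum_n F_nz^n$. The series $R_n,S_n$ are those of [5], where they are computed in closed form for bounded degrees. Section 3.3 expresses $P_n^{ij}$ in terms of $P_n,P_{n-1},P_{n-2}$.

A *$k$-gon* is a disk whose contour is divided, starting from the root, into $2k$ arcs $A_1,I_1,\dots,A_k,I_k$, possibly of length zero. The *tip* $A_i$ has weight $z_i$ per edge, so it reduces to a marked corner when $z_i=0$. Let $\delta_{ij}$ be the least graph distance between a vertex of $A_i$ and a vertex of $A_j$. The *side* $I_i$ is *geodesic* if its length is $\delta_{i,i+1}$, with indices taken modulo $k$.

A *site* of a map is a marked vertex or a boundary. Sites are labelled and distinct, although a marked vertex may lie on a boundary. We again write $\delta_{ij}$ for the least distance between sites $i$ and $j$. If site $i$ is a boundary of length $n$, it is unrooted and has weight $z_i^n$. Maps are counted with their inverse symmetry factor.

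Let $\Phi$ be a function of the mutual distances, set to zero when one of them is negative. We define an operator $\nabla_i$ according to the kind of site $i$.

- For a boundary, $\nabla_i\Phi=\Phi-\Phi|_{z_i=0}$.
- For a vertex, $\nabla_i\Phi=(\Phi-\Phi^{(i)})|_{z_i=0}$, where $\Phi^{(i)}$ is $\Phi$ with every distance involving $i$ lowered by $1$.

### 2.2. Discrete results

**Theorem 1 (one boundary).** *Let $k\ge2$.*

*(i) The $k$-gons with geodesic sides of lengths $a_1,\dots,a_k$ are counted by*

$$H_{1\dots k}(a_1,\dots,a_k)=\Big\langle\prod_{i=1}^k\frac{P^{i,i+1}_{a_i}(\lambda)}{1-z_i\lambda}\Big\rangle .\tag{2.2}$$

*(ii) Prescribe the side lengths $n_i$, the distances $a_i=\delta_{i,i+1}$, and the distances $\delta_{ij}$ along any family of non-crossing diagonals. The generating function is*

$$\prod_i c^{i,i+1}_{n_i,a_i}\ \prod_{\rm cells}H\ \Big/\prod_{{\rm diagonals}\ ij}h^{ij}_{\delta_{ij}},\tag{2.3}$$

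*where each cell of the dissection contributes its own factor (2.2).*

Take $k=2$ and $z_1=z_2=0$, with weights $y_1,y_2$ per edge on the two sides. Then (2.3) gives the boundary-boundary correlator of [4], for all face degrees:

$$T_d=(y_1y_2)^d\,h_d\prod_{j=0}^dW_j(y_1)W_j(y_2).\tag{2.4}$$

**Theorem 2 (two sites).** *Maps with two sites at distance $d$ are counted by*

$$G(d)=\nabla_1\nabla_2\log h^{12}_d .$$

*Moreover $h_d^{12}=h_d\,W_d(z_1)W_d(z_2)\,K_d/K_{d-1}$, where $K_{-1}=1$ and*

$$K_d=\frac1{z_1-z_2}\Big(\frac{z_1}{W_d(z_2)}-\frac{z_2}{W_d(z_1)}\Big).\tag{2.5}$$

*In particular, maps with two boundaries at distance at most $d$ are counted by $\log K_d$.*

For one boundary and one vertex, this is the bulk-boundary correlator $\log(W_d/W_{d-1})$ of [4].

**Theorem 3 (three sites).** *Maps with three sites at distances $\delta_{12}=a$, $\delta_{23}=b$, $\delta_{31}=c$ are counted by*

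$$G(a,b,c)=\nabla_1\nabla_2\nabla_3\,\mathcal F(a,b,c),\qquad \mathcal F(a,b,c)=\frac{H_{123}(a,b,c)^2}{h^{12}_a\,h^{23}_b\,h^{31}_c}.\tag{2.6}$$

*This holds for all $a,b,c\geq0$, except for three vertices with $a=b=c=0$, where $G=0$.*

For three vertices, $\mathcal F=\langle P_aP_bP_c\rangle^2/(h_ah_bh_c)$ is the square of a linearization coefficient of orthonormal polynomials.

**Theorem 4 (any number of sites).** *Consider maps with $k$ rooted boundaries of given lengths and $m$ marked vertices, where $k\ge1$ or $m\ge3$. Prescribe all distances between the boundary corners and marked vertices. The generating function is a rational function, with integer coefficients, of finitely many $F_n$. It is computed by the finite recursion of Section 5.*

This covers the $m$-point function for every $m\ge3$. It is therefore algebraic when the face degrees are bounded, since the $F_n$ are.

A boundary is *self-avoiding* if its contour is a simple cycle. Let $\tilde T_d$ count disks with a self-avoiding boundary carrying two marked vertices at distance $d\geq1$, with weights $Z_1,Z_2$ per edge on the two arcs. As in [4], the single edge is included.

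**Theorem 5 (self-avoiding boundaries).** *Set $Z_i=z_iW_0(z_i)$.*

*(i) We have*

$$\Big(1-\sum_{d\ge1}\theta^d\,\tilde T_d\Big)^{-1}=\sum_{d\ge0}\ \prod_{j=1}^d\theta z_1z_2R_jW_j(z_1)W_j(z_2).\tag{2.7}$$

*(ii) Suppose that $d\ge1$, or that $a,b,c$ satisfy the strict triangle inequalities. Then $G(d)$, respectively $G(a,b,c)$, also counts the maps whose boundaries are all self-avoiding, with weight $Z_i$ per edge of boundary $i$.*

### 2.3. Applications

**Quadrangulations.** Let $g_4=g$ be the only nonzero weight. Following [4], set

$$R=1+3gR^2,\qquad x=gR^2(1+x+x^2),\qquad f_d=x\frac{1-x^d}{1-x^{d+2}} .$$

With $\omega=z\sqrt R\,(1+\omega^2)$, the formula of [4] reads $W_d=(1+\omega^2)(1-\omega^2f_{d+1})/(1-\omega^2f_d)$, and $h_d=R^df_1/f_{d+1}$. Substitution in (2.5) and (2.7) gives

$$K_d=\frac1{1-\omega_1\omega_2}\left(1-\frac{(f_{d+1}-f_d)\,\omega_1\omega_2\,(1+f_{d+1}\omega_1\omega_2)}{(1-f_{d+1}\omega_1^2)(1-f_{d+1}\omega_2^2)}\right),$$

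$$\Big(1-\sum_{d\ge1}\theta^d\tilde T_d\Big)^{-1}=\sum_{d\ge0}(\theta\omega_1\omega_2)^d\frac{f_1}{f_{d+1}}\prod_{i=1,2}\frac{1-f_{d+1}\omega_i^2}{1-f_1\omega_i^2},\qquad Z_i=\frac{\omega_i(1-f_1\omega_i^2)}{\sqrt R}.$$

Here the $P_n$ are rescaled $q$-ultraspherical polynomials with $q=x$ and $\beta=x^2$. As a check, Rogers' linearization formula [13] turns (2.6) into the three-point function of [6].

**Triangulations.** Let $g_3=g$ be the only nonzero weight, and set

$$R^2=1+8g^2R^3,\quad S=\frac{R-1}{2gR},\quad \xi=\frac1{gR^{3/2}}=2\cosh\eta,\quad \{m\}=\frac{\sinh m\eta}{\sinh\eta},$$

with $R=1+O(g^2)$. A triple satisfying the triangle inequalities is uniquely written as

$$a=s+t+e,\quad b=t+u+e,\quad c=u+s+e,\qquad s,t,u\ge0,\quad e\in\{0,1\}.\tag{2.8}$$

For three vertices, $\nabla_1\nabla_2\nabla_3$ is the backward difference in $s,t,u$, and

$$\mathcal F=\{2\}\,\frac{\big(\{s+1\}\{t+1\}\{u+1\}\{s+t+u+2+2e\}\big)^2}{\prod_{n=a,b,c}\{n+1\}\{n+2\}} .\tag{2.9}$$

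For two boundaries, define $\omega_i=O(z_i)$ by $1/z_i=S+\sqrt R(\omega_i+1/\omega_i)$. Then

$$K_d=\frac{1-B_d(\omega_1)B_d(\omega_2)}{1-\omega_1\omega_2},\qquad B_d(\omega)=\frac{\omega}{\{d+2\}-\{d+1\}\omega}.\tag{2.10}$$

**The Brownian annulus.** Let $\mathcal L$ be the distance between the boundaries of the Brownian annulus with perimeters $\ell_1,\ell_2$, normalized as in [10]. For $r>0$,

$$\mathbb P(\mathcal L>r)=\frac{2\pi(\ell_1+\ell_2)}{\sqrt{\ell_1\ell_2}}\sum_{m,n\ge1}\frac{(-1)^{m+n}(m+n-1)!}{m!\,n!\,\Gamma(\frac m2)\Gamma(\frac n2)}\Big(\frac{3\ell_1}{2r^2}\Big)^{m/2}\Big(\frac{3\ell_2}{2r^2}\Big)^{n/2}.\tag{2.11}$$

**Large faces.** For $1<\alpha\le2$, take the bipartite weights of [14,15]:

$$\binom{2k-1}{k}g_{2k}=(-\alpha)^{-k}\binom\alpha k\quad(k\ge2),\tag{2.12}$$

all other weights being zero. For $\alpha<2$, the scaling limit of these maps is the $\alpha$-stable carpet or gasket [16]. Take three vertices, with $e=0$ in (2.8) and $\sigma=s+t+u$, and write $(\cdot)_n$ for the rising factorial. Then

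$$\mathcal F=\left(\frac{(\alpha)_s(\alpha)_t(\alpha)_u\,(2\alpha)_\sigma}{s!\,t!\,u!\,(\alpha+1)_\sigma}\right)^2\prod_{n=a,b,c}\frac{(n+\alpha)\,n!}{\alpha\,(2\alpha)_n}.\tag{2.13}$$

At the point $(\lfloor Ns\rfloor,\lfloor Nt\rfloor,\lfloor Nu\rfloor)$, with $s,t,u>0$ and $N\to\infty$, we have

$$N^{5-2\alpha}\,G\longrightarrow\frac{\Gamma(2\alpha)}{\alpha\,\Gamma(\alpha)^4}\ \partial_s\partial_t\partial_u\left(\frac{stu(s+t+u)}{(s+t)(t+u)(u+s)}\right)^{2\alpha-2}.\tag{2.14}$$

## 3. Maps with one boundary: combinatorics

### 3.1. Bijection

We allow edges to have positive lengths other than $1$. Consider a disk with two marked outer corners, at vertices $v_-$ (bottom) and $v_+$ (top). They split the contour into a left and a right arc. Unless stated otherwise, a *geodesic* is a shortest path from $v_-$ to $v_+$.

Two geodesics $\gamma,\gamma'$ can only meet at equal distance from $v_-$. Between successive meeting points, keep the portion lying further left. This gives a geodesic $\gamma\wedge\gamma'$, and keeping the other portions gives a geodesic $\gamma\vee\gamma'$. Hence there is a leftmost geodesic. We call an arc *strict* if it is the only shortest path between its ends.

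**Lemma 1.** *Cutting along the leftmost geodesic is a bijection onto the pairs $(A,B)$ of disks such that the right arc of $A$ is strict, the left arc of $B$ is geodesic, and these two arcs have the same sequence of edge lengths. Both pieces embed isometrically in the original disk.*

*Proof.* The pieces of the cut clearly have the stated arcs. Conversely, glue two disks along arcs that are geodesic in both. These arcs are simple paths, so the result is a disk. An excursion of a path into either piece can be replaced by a portion of the seam $\gamma$ without increasing its length. Thus both pieces embed isometrically, and $\gamma$ is a geodesic.

For any geodesic $\gamma'$, the geodesic $\gamma\wedge\gamma'$ lies in $A$. By strictness it equals $\gamma$, so $\gamma$ is leftmost. ∎

To apply this to tips, we *cone* them. In the outer face of a polygon, add an *apex* $o_i$, joined by *spokes* to the successive corners of $A_i$, both ends included. This creates one triangle of weight $z_i$ per edge of $A_i$. A tip of length zero gives a single pendant spoke.

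Give all spokes the same very large length. No shortest path then passes through an apex, and shortest paths from $o_i$ to $o_j$ correspond to shortest paths from $A_i$ to $A_j$. We extend each side by its two spokes, and always quote lengths without the spokes. Cutting along a shortest path between two apexes produces two coned polygons, and weights are multiplicative.

### 3.2. Generating functions: proof of Theorem 1

Let $\hat c^{ij}_{n,a}$ count the coned $2$-gons with tip weights $z_i,z_j$, a left side of length $n$, and a strict right side of length $a$. It vanishes for $a>n$. For $a=n$, strictness forces the two sides to coincide, so the $2$-gon is a bare path and $\hat c^{ij}_{n,n}=1$. The relations $\lambda^n=\sum_a\hat c^{ij}_{n,a}\hat P^{ij}_a$ therefore define monic polynomials $\hat P_a^{ij}$.

Let $\Phi_j$ count the $k$-gons with given side lengths whose first $j$ sides are geodesic. By definition of the $F_n$,

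$$\Phi_0=\Big\langle\prod_i\frac{\lambda^{n_i}}{1-z_i\lambda}\Big\rangle .$$

Apply Lemma 1 with side $j$ as the left arc. The piece $B$ contains all the other sides and has the same distances between apexes. Hence

$$\Phi_{j-1}(\dots,n_j,\dots)=\sum_a\hat c^{j,j+1}_{n_j,a}\,\Phi_j(\dots,a,\dots).$$

This system is unitriangular, so $\Phi_j$ is obtained from $\Phi_{j-1}$ by replacing $\lambda^{n_j}$ with $\hat P^{j,j+1}_{a_j}$.

For $k=2$ and $j=1$, we find that $\langle\hat P^{12}_a\lambda^n\rangle_{12}$ counts $2$-gons with a geodesic side of length $a$ and another side of length $n$. There are none if $n<a$. Thus $\hat P^{ij}_a=P^{ij}_a$ and $\hat c=c$, which proves (i). In particular, $h^{ij}_a$ counts the $2$-gons with two geodesic sides of length $a$.

Next apply Lemma 1 to a polygon whose right arc is a geodesic side of length $a$ between $o_i$ and $o_j$. It splits into a polygon where that side is strict, with the same distances between apexes, and a $2$-gon counted by $h_a^{ij}$. So

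$$\textit{making a geodesic side strict divides the generating function by } h^{ij}_a.\tag{3.1}$$

To prove (ii), first detach a piece counted by $c^{i,i+1}_{n_i,a_i}$ from each side, as above. Then cut the diagonals one at a time with Lemma 1. Since they do not cross, each remaining distance is read inside one piece. Each cut creates one geodesic side and one strict side, and (3.1) gives (2.3). ∎

### 3.3. Explicit form of the polynomials

Set $Q_n(z)=\langle P_n/(1-z\lambda)\rangle$. By orthogonality, $Q_n=z^nh_n(1+O(z))$. The three-term recurrence shows that $Q_0$ and the ratios $Q_n/(zR_nQ_{n-1})$ obey the recursion (2.1) for $W_n$. Therefore

$$Q_n(z)=z^nh_nW_0(z)\cdots W_n(z).\tag{3.2}$$

Since $\sum_nc_{n,d}\,y^n=Q_d(y)/h_d$, this gives (2.4).

We now use the classical Geronimus–Uvarov transformation [13]. The form $\langle\,\cdot\,/(1-z\lambda)\rangle$ has total mass $Q_0$. For $n\ge1$, its monic orthogonal polynomials and squared norms are

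$$P_n-\frac{Q_n}{Q_{n-1}}P_{n-1}\qquad\text{and}\qquad\frac{h_{n-1}Q_n}{z\,Q_{n-1}} .\tag{3.3}$$

Indeed, this polynomial is orthogonal for $\langle\cdot\rangle$ to $1/(1-z\lambda)$ and to all polynomials of degree at most $n-2$. It then suffices to write

$$\frac{\lambda^j}{1-z\lambda}=\frac{z^{-j}}{1-z\lambda}-\frac{\lambda^{j-1}}z-\dots-\frac1{z^j}.$$

A first application, at $z=z_1$, gives the polynomials $P_n-z_1R_nW_n(z_1)P_{n-1}$, with squared norms $h_nW_n(z_1)$. By partial fractions, the function $Q_n$ of this new form, evaluated at $z_2$, is

$$Q_n(z_2)\,\frac{z_2W_n(z_2)-z_1W_n(z_1)}{(z_2-z_1)\,W_n(z_2)}=Q_n(z_2)\,W_n(z_1)\,K_n\qquad(n\geq0).$$

A second application of (3.3) then yields $P_n^{12}$, and the expression for $h^{12}_n$ in Theorem 2.

## 4. Maps with two or three boundaries: combinatorics

### 4.1. Bijection

A *diangle* is a disk as in Section 3.1 whose two arcs, called its sides, are geodesic. A *mark* is a vertex, or the centre of an inner face, that lies on no geodesic. Each geodesic passes either to its left or to its right. A marked diangle is *reduced* if its right side is the only geodesic passing to the right of the mark.

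**Lemma 2.** *(i) A marked diangle is obtained in a unique way by gluing an unmarked diangle to the right side of a reduced one.*

*(ii) A reduced diangle consists of a body, whose sides meet only at their ends, and two possibly empty paths, its tails, attached at these ends.*

*(iii) Zipping, that is, gluing the two sides together, is a bijection from reduced diangles without tails to maps on the sphere with two distinct poles $v_\pm$ and a mark lying on no geodesic between them. It preserves distances to the poles.*

*Proof.* (i) The geodesics passing to the right of the mark are closed under $\wedge$. Cut along the leftmost one and argue as in Lemma 1.

(ii) If the sides meet at an intermediate vertex, this vertex splits the diangle into two diangles, one of which contains the mark. In the other one, we may follow the left side instead of the right side and still pass to the right of the mark. Its sides therefore coincide, so it is a path.

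(iii) The distance to either pole takes equal values at identified vertices. It thus descends to a $1$-Lipschitz function on the zipped map. Since paths also descend, it is still the distance to that pole. In particular, the seam is a geodesic and the mark lies on none.

It remains to show that each marked map has exactly one geodesic along which it opens into a reduced diangle. We work in the universal cover of the sphere minus the poles, and fix a lift $\tilde m$ of the mark. Lifts of geodesics meet only at equal distance from $v_-$, so they are closed under $\wedge$ and $\vee$. Distinct lifts of one geodesic are disjoint.

*Existence.* Each of the finitely many geodesics has a leftmost lift passing to the right of $\tilde m$. Taking the $\wedge$ of these lifts gives the leftmost of all lifts passing to the right of $\tilde m$. Call it $\tilde\gamma$, and let $\tilde\gamma^-$ be the next lift of the same geodesic on its left. Then $\tilde\gamma^-$ passes to the left of $\tilde m$. The strip between these two lifts is the opened diangle, and it is reduced.

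*Uniqueness.* Suppose that a geodesic opens the map into a reduced diangle. Let $\tilde\gamma^-$ and $\tilde\gamma$ be its consecutive lifts on the left and right of $\tilde m$. For any lifted geodesic $\tilde\eta$ passing to the right of $\tilde m$, the lift $(\tilde\eta\wedge\tilde\gamma)\vee\tilde\gamma^-$ stays in the strip and passes to the right of $\tilde m$. It therefore equals $\tilde\gamma$. As $\tilde\gamma^-$ is disjoint from $\tilde\gamma$, this forces $\tilde\eta\wedge\tilde\gamma=\tilde\gamma$. So $\tilde\gamma$ is the leftmost lift found above. ∎

Apply this to marked coned $2$-gons with geodesic sides of length $a$, and let $M(a)$ be their generating function. By (i), the reduced ones are counted by $M(a)/h^{12}_a$. At the apex $o_i$ there are two cases.

- If the tip has positive length, there is no tail. After zipping, the triangles around $o_i$ form the cone over a face, so site $i$ is a boundary.
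- If the tip has length zero, the tail consists of the spoke and $\tau_i\ge0$ ordinary edges. The pole is an ordinary vertex, which is site $i$. The tail adds $\tau_i$ to every distance involving $i$.

Thus $M/h_a^{12}$ counts marked maps with two sites, summed over their kinds and over the tail lengths. The operator $\nabla_i$ selects the kind of site $i$ and undoes the sum over $\tau_i$. Marked maps with two sites of given kinds are therefore counted by

$$\nabla_1\nabla_2\big(M/h^{12}_a\big).\tag{4.1}$$

This remains true if we record the distances from the mark to the two sites.

### 4.2. Two sites: proof of Theorem 2

The operator $E=\sum_k g_k\partial_{g_k}+z_1\partial_{z_1}+z_2\partial_{z_2}$ marks a weighted face of a coned map. A nontrivial symmetry fixing both poles fixes no face, so $E\,G(d)$ counts marked maps without symmetry factors. Formula (4.1), with $M=Eh_d^{12}$, gives

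$$E\,G(d)=E\,\nabla_1\nabla_2\log h^{12}_d .$$

Neither series has a constant term, and $E$ multiplies each monomial by its degree. Hence $G(d)=\nabla_1\nabla_2\log h^{12}_d$. For two boundaries, Section 3.3 turns this into $\log(K_d/K_{d-1})$, and we sum over $d$. ∎

### 4.3. Three sites: proof of Theorem 3

Let $M(a,b,c)$ count coned $2$-gons with geodesic sides of length $a$ that contain a third site of the required kind, with $\delta_{23}=b$ and $\delta_{31}=c$. If this site is a boundary, we cone it too. We claim that

$$M(a,b,c)=\nabla_3\,\frac{H_{123}(a,b,c)^2}{h^{23}_b\,h^{31}_c}.\tag{4.2}$$

View the $2$-gon as a map on the sphere. Take as poles $o_1$ and the third site, represented by its apex if it is a boundary. Take the centre of the outer face as the mark. Lemma 2(iii) opens this map into a reduced diangle, in which the marked face touches the bottom $o_1$ at exactly one corner. If site 3 is a vertex, attach to it a tail made of $\tau\ge0$ edges and a spoke ending at $o_3$. Otherwise put $\tau=0$.

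Now split $o_1$, between the corner of the marked face and the outer corner, into a left copy $o_1'$ and a right copy $o_1''$. The marked face merges with the exterior. We obtain a coned $4$-gon with apexes $o_1',o_3,o_1'',o_2$ and sides of lengths $c+\tau,c+\tau,a,a$. Our conditions translate as follows.

- The distance to $o_1$ before the split is the minimum of the distances to $o_1'$ and $o_1''$. So the two sides ending at $o_3$ are geodesic before the split if and only if both are geodesic after it. The same holds at $o_2$.
- A geodesic passes to the right of the mark exactly when it starts from $o_1''$. So the diangle is reduced exactly when the side from $o_1''$ to $o_3$ is strict.
- Distances to the poles are preserved, so $o_2$ and $o_3$ are at distance $b+\tau$.

Conversely, start from a $4$-gon with these properties. Merging $o_1'$ with $o_1''$, removing the tail and zipping inverts the construction, by Lemma 2(ii) and (iii).

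By Theorem 1(ii) and (3.1), the $4$-gons with geodesic sides $c,c,a,a$, diagonal $b$ and the specified strict side are counted by $H_{123}^2/(h_b^{23}h_c^{31})$. Applying $\nabla_3$ selects the kind of site 3 and undoes the sum over $\tau$. This proves (4.2).

If site 3 is a boundary, its apex lies on no geodesic from $o_1$ to $o_2$. If it is a vertex, the same holds provided $b+c>a$, a condition unchanged by the shifts in $\nabla_1$ and $\nabla_2$. In both cases site 3 may serve as the mark, and (4.1) and (4.2) give (2.6).

Finally, (2.6) is symmetric in the sites. If one of them is a boundary, call it site 3. If all three are vertices, label them so that $a$ is the smallest distance. Then $b+c>a$ unless $a=b=c=0$. ∎

## 5. Maps with any number of boundaries

We prove Theorem 4 by induction on the number $\nu=k+m$ of sites. In this section boundaries are rooted and are not coned.

The *type* $D$ of a map consists of its list of sites, its boundary lengths, and its matrix of distances between boundary corners and marked vertices. Let $Z(D)$ count the maps of type $D$. Let $\mathcal R$ be the ring of quotients of integer polynomials in the $F_n$ whose denominator equals $1$ at $g=0$. We show that $Z(D)\in\mathcal R$.

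When pieces are glued or zipped along sides, the type of the result is obtained from their types by a shortest path computation. For a family $\mathcal A$ of pieces, write $[\mathcal A]$ for the vector of its generating functions, indexed by types. Gluing then induces an explicit bilinear product $*$ on such vectors. To make the recursion effective, one may let types range over all integer pseudometrics satisfying the stated constraints. Those realized by no map get coefficient zero.

### 5.1. A single boundary

We use induction on the length $n$, the case $n=0$ being trivial. Suppose that $D$ is not the metric of the $n$-cycle. Then there are corners $i<j$ with

$$\ell=D_{ij}<\min(j-i,\ n-j+i).$$

Let $\mathcal A$ be the family of disks with a left arc of length $j-i$ and a geodesic right arc of length $\ell$, and let $\mathcal A_s$ be the subfamily where this arc is strict. Let $\mathcal B$ be the family of disks with a geodesic left arc of length $\ell$ and a right arc of length $n-j+i$. Let $\mathcal H$ be the family of diangles of length $\ell$. All these disks have perimeter less than $n$, so $[\mathcal A]$, $[\mathcal B]$ and $[\mathcal H]$ have entries in $\mathcal R$.

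Lemma 1 gives

$$[\mathcal A]=[\mathcal A_s]*[\mathcal H],\qquad Z(D)=\big([\mathcal A_s]*[\mathcal B]\big)_D .$$

The first relation is a finite linear system for $[\mathcal A_s]$. At $g=0$ the only diangle is a path, so the matrix of the system is then the identity. Cramer's rule gives $Z(D)\in\mathcal R$.

Only the cycle metric remains. Its generating function is $F_n$ minus the sum of all the others.

### 5.2. Touching sites

A marked vertex lying on a boundary is specified by a corner, so it can be forgotten. This lowers $\nu$, and we may assume that there is no such vertex.

Suppose that the root corner of a boundary $\beta$ lies at a vertex $w$ of another boundary $\beta'$. Turn clockwise around $w$ from this corner to the first corner of $\beta'$, and split $w$ between these two corners. The two faces merge into one, and the map stays connected.

The new contour consists of a $\beta$-arc and a $\beta'$-arc. The only constraint is that the $\beta'$-arc visits the copy of $w$ that we swept only at one of its ends. Under this constraint, identifying the two copies of $w$ across the merged face inverts the operation.

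The constraint is read on the new type, and the new type determines the old one. Distances increase by at most the length of $\beta$, so finitely many new types occur. Hence $Z(D)$ is a finite sum of generating functions with $\nu-1$ sites.

### 5.3. The general step

Assume that $\nu\geq2$ and that Section 5.2 does not apply. We choose poles and a mark.

- If $k\ge1$, let $v_-$ be the root vertex of a boundary, and put the mark at the centre of that boundary. Let $v_+$ be a second site, or its root vertex if that site is a boundary.
- If $k=0$, let $v_\pm$ be a closest pair of marked vertices, and let the mark be a third one. By minimality, it lies on no geodesic between the poles.

Lemma 2(iii) opens the map into a reduced diangle of length $\ell$, the distance between the poles. Marked vertices at the poles are forgotten. The other marked vertices on the cut are placed on the right side.

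Consider all diangles of length $\ell$ that carry some subset of the remaining sites and satisfy the following conditions.

1. A boundary used to define a pole, if present, is rooted at the corresponding end.
2. No marked vertex lies on the left side.
3. The mark, if present, lies on no geodesic.
4. All recorded points are within distance $\max D$ of the bottom.

These conditions are read on the type, and finitely many types occur. Let $\mathcal M$ be the family of those containing the mark, $\mathcal M_r$ the reduced ones among them, and $\mathcal H$ the family of those not containing the mark.

In Lemma 2(i), assign marked vertices on the seam to the left piece. The four conditions are then preserved by cutting and by gluing, so

$$[\mathcal M]=[\mathcal M_r]*[\mathcal H],\tag{5.1}$$

where a product is zero if its factors share a site.

Each of these diangles has its outer face as one extra site. If $k=0$, it has at most $\nu-1$ sites, because both poles were forgotten. If $k\ge1$, each of the two sites defining the poles is absent, forgotten, or can be merged with the outer face by Section 5.2. This again leaves at most $\nu-1$ sites. By induction, $[\mathcal M]$ and $[\mathcal H]$ have entries in $\mathcal R$.

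At $g=0$, multiplication by $[\mathcal H]$ is the identity plus an operator that strictly enlarges the set of sites. Its determinant is then $1$, so (5.1) determines $[\mathcal M_r]$ with entries in $\mathcal R$.

Finally, $Z(D)$ is the sum of the entries of $[\mathcal M_r]$ over the types that carry all the remaining sites, whose sides meet only at their ends, and that zip into $D$. ∎

## 6. Self-avoiding boundaries

We prove Theorem 5. As in [4], splitting a disk at the repeated vertices of its contour produces a tree of irreducible components. Each of these is a single edge or has a self-avoiding boundary.

(i) Two marked boundary corners are joined by a chain of components, along which distances add. The rest of the disk consists of arbitrary disks attached along the two sides of the chain. On each side there is one for each edge, and one more. With weights $z_1,z_2$ per edge on the two arcs, this gives

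$$\sum_{d\geq0}\theta^dT_d=\frac{W_0(z_1)W_0(z_2)}{1-\sum_{d\ge1}\theta^d\tilde T_d},$$

and (2.7) follows from (2.4). A similar chain decomposition is used for multiple edges in [17].

(ii) View the map as a disk bounded by boundary $i$. The hypotheses make all distances positive, so the other sites do not touch this boundary. If there are two other sites $j,l$, a shortest path between them avoids it too, since $\delta_{jl}<\delta_{ij}+\delta_{il}$.

The other sites therefore lie inside a single irreducible component. The rest of the map consists of one arbitrary disk per boundary corner of this component, and has no effect on the distances between sites. This replaces $z_i$ by $z_iW_0(z_i)$. We repeat the argument for each boundary. ∎

## 7. Explicit formulas and asymptotics

### 7.1. Triangulations

Let $\rho$ be the semicircle law on $[-2,2]$. Its orthonormal polynomials satisfy $yU_n=U_{n+1}+U_{n-1}$. The formula for the $F_n$ in [5, Sect. 1.2] specializes to

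$$\langle\varphi\rangle=\frac1\xi\int\varphi(S+\sqrt R\,y)\,(\xi-y)\,d\rho(y).$$

Put $V_n=\sum_{j=0}^n\{j+1\}U_j$. Telescoping gives

$$(\xi-y)V_n=\{n+2\}U_n-\{n+1\}U_{n+1}.\tag{7.1}$$

The $V_n$ are thus orthogonal for $(\xi-y)\,d\rho$, with squared norms $\{n+1\}\{n+2\}$, and $P_n=R^{n/2}V_n/\{n+1\}$. Since $\xi=\{2\}$, formula (2.9) amounts to

$$I(a,b,c):=\int(\xi-y)V_aV_bV_c\,d\rho=\{s+1\}\{t+1\}\{u+1\}\{s+t+u+2+2e\}.\tag{7.2}$$

We prove this by induction on $b+c$. Both sides vanish when one of $s,t,u$ equals $-1$, the left side by orthogonality. For $s,t,u\ge0$, put $A=s+1$, $B=t+1$, $n=u+e$ and $m=A+B+n$.

The integral $\int U_aU_bU_c\,d\rho$ is $1$ if $a,b,c$ have even sum and obey the triangle inequalities, and is $0$ otherwise. By (7.1), the mixed backward difference of $I$ in $b$ and $c$ is therefore

$$(-1)^e\{A+B\}\{A+n\}\{B+n\}.\tag{7.3}$$

The same difference of the right side of (7.2) is

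$$\{A\}\{B\}\big(\{n+1\}\{m\}+\{n\}\{m-1\}\big)-\{n\}\{m\}\big(\{A\}\{B-1\}+\{A-1\}\{B\}\big)\qquad(e=0),$$

$$\{A\}\{B\}\big(\{n\}\{m+1\}+\{n-1\}\{m\}\big)-\{n\}\{m\}\big(\{A\}\{B+1\}+\{A+1\}\{B\}\big)\qquad(e=1).$$

The addition formulas give

$$\{j+1\}+\{j-1\}=\{2\}\{j\},\qquad \{n\}\{m-1\}-\{n-1\}\{m\}=\{A+B\},$$

$$\{A\}\{B\pm1\}+\{A\pm1\}\{B\}=\{2\}\{A\}\{B\}\pm\{A+B\}.$$

They reduce both expressions to $(-1)^e\{A+B\}\big(\{A\}\{B\}+\{n\}\{m\}\big)$, which equals (7.3). This proves (2.9).

For two boundaries, use $1/(1-z\lambda)=\frac{\omega}{z\sqrt R}\sum_j\omega^jU_j(y)$. Equations (3.2) and (7.1) give

$$\frac1{zW_d(z)}=\sqrt R\left(\frac1\omega+\frac1{\{d+1\}\big(\{d+2\}-\{d+1\}\omega\big)}\right).\tag{7.4}$$

By (2.5), $K_d$ is the divided difference of this function with respect to $1/z$. This yields (2.10).

### 7.2. Scaling limit: the Brownian annulus

We use the following theorem of [10]. Take a random triangulation, with loops and multiple edges allowed, having two vertex-disjoint simple boundaries of lengths $p=\lfloor\ell_1N\rfloor$ and $q=\lfloor\ell_2N\rfloor$. Give it weight $(12\sqrt3)^{-1}$ per inner vertex, and multiply its distances by $\sqrt{3/(2N)}$. Then it converges in law to the Brownian annulus, as a metric space marked with its two boundaries. In particular, the rescaled distance between the boundaries converges in law to $\mathcal L$.

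By Theorem 5(ii) and (2.10), triangulations with two self-avoiding boundaries at distance greater than $d\ge0$ are counted by $-\log\big(1-B_d(\omega_1)B_d(\omega_2)\big)$. By (7.4), the boundary weights are $Z_i=\omega_i(1-\omega_i/\xi)/\sqrt R$.

Each coefficient in $Z_1,Z_2$ is a series in $g$ with nonnegative coefficients. By monotone convergence, we may evaluate it at the critical point $g^2=(12\sqrt3)^{-1}$, where $\xi=2$ and $\{m\}=m$. By Euler's formula, this is the weight used in [10].

Set $\zeta_i=2\sqrt R\,Z_i$ and $\kappa_i=\sqrt{1-\zeta_i}$, so that $\omega_i=1-\kappa_i$. Then

$$1-B_d(\omega_1)B_d(\omega_2)=\frac{(d+2)(\kappa_1+\kappa_2+d\,\kappa_1\kappa_2)}{(1+(d+1)\kappa_1)(1+(d+1)\kappa_2)} .$$

After taking the logarithm, terms depending on only one variable do not contribute for $p,q\geq1$. We obtain the exact law

$$\mathbb P(\delta_{12}>d)=\frac{J_d}{J_0},\qquad J_d=-[\zeta_1^p\zeta_2^q]\log\Big(d+\frac1{\sqrt{1-\zeta_1}}+\frac1{\sqrt{1-\zeta_2}}\Big).$$

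Applying $\zeta_1\partial_{\zeta_1}+\zeta_2\partial_{\zeta_2}$ to $-\log(\kappa_1+\kappa_2)$ gives $\frac12\big(\frac1{\kappa_1\kappa_2}-1\big)$. Hence

$$J_0=\frac{4^{-p-q}}{2(p+q)}\binom{2p}p\binom{2q}q\sim\frac1{2\pi\sqrt{pq}\,(p+q)} .$$

With $\varepsilon=(1-\zeta)^{-1/2}-1$, expanding the logarithm gives

$$J_d=\sum_{m,n\ge1}\frac{(-1)^{m+n}(m+n-1)!}{m!\,n!\,(d+2)^{m+n}}\ [\zeta^p]\varepsilon^m\ [\zeta^q]\varepsilon^n .$$

For fixed $m$, we have $p\,[\zeta^p]\varepsilon^m\sim p^{m/2}/\Gamma(m/2)$. This coefficient vanishes for $m>p$, and for $m\le p$ it satisfies

$$0\le p\,[\zeta^p]\varepsilon^m\le\frac{\Gamma(p+m/2)}{\Gamma(p)\,\Gamma(m/2)}\le\frac{(2p)^{m/2}}{\Gamma(m/2)} .$$

Also $(m+n-1)!/(m!\,n!)\le2^{m+n}$. Dominated convergence thus applies when $d\sim r\sqrt{2N/3}$. The limit of $J_d/J_0$ is the right side of (2.11), which is continuous in $r$. This proves (2.11).

### 7.3. Scaling limit: large faces

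For bipartite maps with an extra weight $v$ per vertex, the mobile bijection [3] gives $\partial_vF_{2n}=\binom{2n}nR(v)^n$. Here $R(v)$ is the smallest positive solution of $R=v+\sum_k\binom{2k-1}kg_{2k}R^k$.

For the weights (2.12), this equation reads $v=1-(1-R/\alpha)^\alpha$. Integrating from $v=0$ to $v=1$ gives

$$F_{2n}=(4\alpha)^n\frac{(1/2)_n}{(\alpha+1)_n}.$$

These are the moments of the density proportional to $(4\alpha-\lambda^2)^{\alpha-1/2}$. The $P_n$ are therefore rescaled Gegenbauer polynomials $C_n^{(\alpha)}$.

Our formal identities may be evaluated at these weights. Indeed, $c$, $h$ and $H$ count subsets of disks of fixed perimeter, so they converge. Moreover, $h_ah_bh_c\mathcal F=H^2$ is an identity between series with nonnegative coefficients.

Dougall's formula [18, Theorem 6.8.2] states that, for the normalized Gegenbauer measure,

$$\big\langle C^{(\alpha)}_{s+t}C^{(\alpha)}_{t+u}C^{(\alpha)}_{u+s}\big\rangle=\frac{(\alpha)_s(\alpha)_t(\alpha)_u(2\alpha)_\sigma}{s!\,t!\,u!\,(\alpha+1)_\sigma}.$$

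The case $t=u=0$ gives the squared norms, and (2.13) follows.

By Stirling's formula, $N^{2-2\alpha}\mathcal F$ evaluated at $(Ns,Nt,Nu)$ converges locally uniformly in a complex neighbourhood of the open positive octant. Its derivatives therefore converge too. The triple difference $G$ is an average of the third mixed derivative of $\mathcal F$, which gives (2.14).

## 8. Discussion and conclusion

The correlators of [4] and the three-point function of [6] are special cases of Theorems 1–3, which hold for all face weights and treat vertices and boundaries alike. Theorem 4 shows that the disk series $F_n$ determine rationally the joint distance statistics of any larger number of sites.

We have not found a closed formula for two crossing distances on a boundary, or for four sites on the sphere. The linear systems of Section 5 grow quickly with the distances, and we cannot extract a scaling limit from them. Two further problems raised in [4] are not addressed here: higher genus, and the distance between two points on a self-avoiding loop.
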